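\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Convexity estimates]
{Convexity estimates and the torsion problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J25; Secondary 35B50, 52A55, 58J05.}
\begin{abstract}
The square root of the torsion function is shown to be strictly concave on every
bounded horoconvex domain in hyperbolic space, and its superlevel sets are shown to be
horoconvex. This removes, in all dimensions, the restriction on the diameter in a theorem of
W.~Zhang and Q.~Zhou. The result follows from a sharp comparison, valid in each space form,
between the curvature of the level sets and that of the level sets for a ball. The proof rests
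on the gradient term in the tensor maximum principle of B.~Andrews.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove the hyperbolic counterpart of Makar-Limanov's
concavity theorem for the torsion problem, for domains of any size. Negative curvature
produces terms of the wrong sign in the equation for the Hessian of a solution, and the
main task is to cancel them exactly, so that no smallness assumption is needed to absorb them.
The estimate which results also gives a sharp lower bound for the curvature of level sets in
Euclidean space and in the sphere.

\subsection{Hessian estimates in negative curvature}

To see the difficulty, let $v$ be a solution of $\Delta v=n-1$ in $\Hyp^n$. Its Hessian
satisfies
\[
\Delta\nabla^2v=2(n-1)g-2n\nabla^2v .
\]
On a null vector of $\nabla^2v$ the right-hand side is positive, so the maximum principle
does not prevent a loss of convexity. The Busemann functions solve the same equation, and
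they suggest working instead with tensors of the form
\[
S=\nabla^2v-|\nabla v|\,g+k\,\nabla v\otimes\nabla v .
\]
If $S\geq0$, then the level sets of $v$ are at least as curved as horospheres. This is not
yet enough. On a unit null vector tangent to a level set with unit normal $\nu$, the Laplacian of
$S$ still contains the positive term $2S(\nu,\nu)$.

Andrews \cite[Theorem 3.2]{A} observed that the maximum principle for tensors yields an
additional term when the null vector is allowed to vary to first order. He showed that this term
can be evaluated using the symmetry of the third derivatives, and used it to prove pinching
estimates for curvature flows. Here the same device is applied with a variation made of two
parts. One part tilts the null vector along the gradient, and it cancels $2S(\nu,\nu)$ exactly.
The other is a multiple of the identity, and it controls the terms which become singular at the
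boundary. For a suitable function $k$ of $v$ and $|\nabla v|$, what remains has a sign. This is the
content of Theorem \ref{thm:main}.

\subsection{The torsion problem}

The torsion function of a bounded domain $\Omega$ is the solution of
\begin{equation}\label{eq:torsion}
\Delta u=-1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
L.~Makar-Limanov \cite{ML} proved that $\sqrt u$ is concave when $\Omega$ is a convex domain
in the plane. C.~Borell \cite{Bo} and A.~Kennington \cite{Ke} extended this to
${\mathbb R}^n$.

In hyperbolic space convexity of the domain is not sufficient for results of this kind, as
Y.~Shih \cite{Sh} found for the log-concavity of the first eigenfunction. Attention has
therefore turned to \emph{horoconvex} domains, meaning those for which each boundary point lies on the
boundary of a horoball containing the domain. M.~Grossi and L.~Provenzano \cite{GP} proved
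that semi-stable solutions on such domains in $\Hyp^2$ have a single critical point. G.~Wei
and L.~Xiao \cite{WX} proved a strong form of log-concavity for the first eigenfunction on
horoconvex domains of small diameter, and the use of the term $|\nabla v|g$ above follows their
work. In dimension two the restriction on the diameter was removed, for the eigenfunction, by
Dai, Ennis, Nguyen and Wei (see the account in \cite{ZZ}). The result closest to this paper is
that of W.~Zhang and Q.~Zhou \cite{ZZ}. They proved that $\sqrt u$ is strictly concave on
smooth, strictly horoconvex domains of sufficiently small diameter, leaving open what
happens for larger domains.

The following theorem settles this question.

\begin{theorem}\label{thm:horo}
Let $\Omega$ be a bounded horoconvex domain in $\Hyp^n$, $n\geq2$, with torsion function $u$.
Then the Hessian of $\sqrt u$ is negative definite throughout $\Omega$, and the set $\{u>t\}$
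is horoconvex for $0\leq t<\max u$. In particular $u$ has exactly one critical point, and it is
non-degenerate. At all other points
\begin{equation}\label{eq:horo}
-\nabla^2\sqrt u\geq|\nabla\sqrt u|\left(g-\nu\otimes\nu+(1-a)^2\,\nu\otimes\nu\right),
\end{equation}
where $\nu=-\nabla u/|\nabla u|$ and $a=(n-1)|\nabla u|<1$.
\end{theorem}

No regularity of the boundary is assumed. For a smooth convex domain, horoconvexity means
that the principal curvatures of the boundary are at least $1$. Theorem \ref{thm:example} shows
that this constant cannot be lowered.

Theorem \ref{thm:horo} is a limiting case of a comparison with balls. Let $M$ be the simply
connected space form of dimension $n\geq2$ and curvature $K=-1$, $0$ or $1$. Write
$\sn r=\sinh r$, $r$ or $\sin r$ respectively, so that a sphere of radius $r$ has principal
curvatures $\omega(r)=\sn'r/\sn r$. Put $\bar R=\infty$ if $K\leq0$ and $\bar R=\pi/2$ if
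$K=1$. Convex bodies in the sphere are understood to lie in an open hemisphere.

\begin{theorem}\label{thm:comparison}
Let $0<R<\bar R$, and let $\Omega\subset M$ be a bounded convex domain with smooth boundary
whose principal curvatures are at least $\omega(R)$. Let $u$ be its torsion function, and let
$u_R(r)$ be the torsion function of a ball of radius $R$, at distance $r$ from the centre. Then
$\max u\leq u_R(0)$, and the Hessian of $\sqrt u$ is negative definite in $\Omega$. For
$0<t<\max u$ the principal curvatures of $\{u=t\}$ satisfy
\begin{equation}\label{eq:comparison}
\kappa_i\geq\omega(r),\qquad\text{where } u_R(r)=t .
\end{equation}
The inequality is strict everywhere unless $\Omega$ is a ball of radius $R$.
\end{theorem}

In ${\mathbb R}^n$ the estimate reads $\kappa_i\geq(R^2-2nt)^{-1/2}$. When $K\geq0$ the point
of the theorem is this bound, and no novelty is claimed for the concavity of $\sqrt u$.
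Quantitative convexity estimates for the Euclidean torsion problem were obtained by Ma, Shi and
Ye \cite{MSY}, and lower bounds for the principal curvatures of level sets in convex rings by Chang, Ma
and Yang \cite{CMY} and by Guan and Xu \cite{GX}. To my knowledge the sharp bound
\eqref{eq:comparison} is new for every $K$. The paper does not address the corresponding question
for the first eigenfunction.

\section{A family of radial solutions}

This section collects the facts about balls which are needed later. Throughout the paper
\[
m=n-1,\qquad \mu=\begin{cases}1&\text{if }K=-1,\\0&\text{if }K\geq0,\end{cases}
\qquad \Lambda=\omega^2+K=\sn^{-2}r>0 .
\]
Note that $\omega'=-\Lambda$ and $\Lambda'=-2\omega\Lambda$. It is convenient to replace $u$ by
$v=-mu$, so that $\Delta v=m$. For a ball of radius $R$ this function is
\[
V(r)=-\int_r^Ra_0,\qquad\text{where}\qquad a_0(r)=\frac m{\sn^mr}\int_0^r\sn^m .
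\]
Its Hessian has tangential eigenvalue $\beta_0=\omega a_0$ and radial eigenvalue
\begin{equation}\label{eq:gamma0}
\gamma_0=a_0'=m(1-\beta_0).
\end{equation}

\begin{lemma}\label{lem:ball}
For $0<r<\bar R$ we have $0<\beta_0<1$, $\gamma_0>0$, and
\begin{equation}\label{eq:ball}
n\beta_0\leq m+\mu a_0^2 .
\end{equation}
If $K=-1$, then also $a_0<\beta_0$.
\end{lemma}

\begin{proof}
Integrate the identity $(\sn^m/\omega)'=(m+\Lambda/\omega^2)\sn^m$ from $0$ to $r$. Since
$\Lambda>0$ this gives $\beta_0<1$, and hence $\gamma_0>0$. If $K\geq0$ then
$\Lambda\geq\omega^2$, and it gives $n\beta_0\leq m$.

If $K=-1$ then $\omega>1$, so $a_0<\beta_0$. By \eqref{eq:gamma0} the function
$\psi=m+a_0^2-n\beta_0$ satisfies
\[
\psi'+n\omega\psi=(m-1)a_0(1-\beta_0)\geq0 .
\]
So $\psi\sinh^nr$ is non-decreasing. It tends to zero as $r\to0$, and therefore $\psi\geq0$.
\end{proof}

We also need Blaschke's rolling theorem. For curves in the sphere and the hyperbolic plane see
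Karcher \cite{Ka}. The general case follows by intersecting with the totally geodesic planes which
contain a normal line.

\begin{theorem}[\cite{Bl}, \cite{Ka}]\label{thm:rolling}
Let $D\subset M$ be a compact convex body with smooth boundary whose principal curvatures
are at least $\omega(r)$, where $0<r<\bar R$. Then each point of $\partial D$ lies on the boundary of
a closed ball of radius $r$ which contains $D$.
\end{theorem}

\section{The second derivative test for tensors}

The next statement is the pointwise inequality behind Andrews' maximum principle. The short
proof is included to fix the signs.

\begin{theorem}[\cite{A}, proof of Theorem 3.2]\label{thm:MP}
Let $S$ be a smooth, non-negative symmetric $2$-tensor defined near a point $x$, and let
$w$ be a null vector of $S$ at $x$. Then $(\nabla S)(w,w)=0$ at $x$. Moreover, for every linear map
$\Gamma:T_xM\to T_xM$ the quantity
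\[
N(\Gamma)=(\Delta S)(w,w)+4\sum_i(\nabla_{e_i}S)(w,\Gamma e_i)+2\sum_iS(\Gamma e_i,\Gamma e_i)
\]
is non-negative, where $\{e_i\}$ is an orthonormal basis.
\end{theorem}

\begin{proof}
Extend $w$ and $\Gamma e_i$ by parallel transport along the geodesic $s\mapsto\exp_x(se_i)$. The
function $S(w+s\Gamma e_i,w+s\Gamma e_i)$ is non-negative and vanishes at $s=0$. So its first
derivative there is zero and its second derivative is non-negative. Now sum over $i$.
\end{proof}

\section{The convexity estimate}

Fix $R\in(0,\bar R)$, and let $v$ be a solution of $\Delta v=m$ with $V(0)<v<0$. Put
$r=V^{-1}(v)$. Unless another argument is shown, the functions $\omega$, $\Lambda$, $a_0$, $\beta_0$
and $\gamma_0$ are from now on evaluated at this $r$, so they become functions on the domain of
$v$. Write
\[
p=\nabla v,\qquad a=|p|,\qquad A=\nabla^2v,\qquad \varepsilon=-\frac1{2v},
\]
and put $\nu=p/a$ where $a\neq0$. The tensor to be estimated is
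\begin{equation}\label{eq:S}
S=A-\omega a\,g+k\,p\otimes p,\qquad k=\varepsilon+\mu(2-a).
\end{equation}
It is continuous, and it is smooth where $a\neq0$. Its relation to the concavity of $\sqrt{-v}$ is
given by
\begin{equation}\label{eq:sqrt}
-2\sqrt{-v}\,\nabla^2\sqrt{-v}=A+\varepsilon\,p\otimes p
=S+a\omega(g-\nu\otimes\nu)+aq\,\nu\otimes\nu ,
\end{equation}
where
\[
q=\omega-\mu a(2-a)>\mu(1-a)^2\geq0 .
\]
Thus $S\geq0$ implies that $\sqrt{-v}$ is concave. It also implies that the regular level sets of
$v$ have principal curvatures at least $\omega$.

The main estimate contradicts the conclusion of Theorem \ref{thm:MP} whenever the
gradient is smaller than that of the radial solution at the same level.

\begin{theorem}\label{thm:main}
Suppose that at some point $0<a<a_0$ and $S\geq0$. Let $w$ be a unit null vector of $S$ at that point
with $(\nabla S)(w,w)=0$, and define
\begin{equation}\label{eq:Gamma}
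\Gamma\xi=-\varepsilon\langle p,w\rangle\,\xi-\omega\langle\xi,w\rangle\,\nu .
\end{equation}
Then $N(\Gamma)<0$.
\end{theorem}

\section{Differentiating the tensor}

This section computes the three derivatives of $S$ which occur in $N(\Gamma)$. The following
abbreviations are used:
\begin{gather*}
\alpha=a/a_0,\qquad b=1-\alpha,\qquad \beta=\omega a=\alpha\beta_0,\qquad \eta=\varepsilon a,\\
j=ka=\eta+\mu a(2-a),\qquad h=\omega-j=q-\eta,\\
\sigma=\operatorname{tr}S,\qquad y=S(\nu,\nu),\qquad \tau=\sigma-y,\qquad Q=|S|^2-|S\nu|^2 .
\end{gather*}
In this notation
\begin{equation}\label{eq:A}
A=\beta(g-\nu\otimes\nu)+ah\,\nu\otimes\nu+S .
\end{equation}
Taking traces gives
\begin{equation}\label{eq:trace}
\sigma=m-n\beta+aj=m(1-\beta)-ah,\qquad A(\nu,\nu)=m(1-\beta)-\tau .
\end{equation}

In a space form the third derivatives of $v$ are symmetric up to a curvature term:
\begin{equation}\label{eq:codazzi}
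(\nabla_XA)(Y,Z)-(\nabla_ZA)(Y,X)
=K\left(\langle p,Z\rangle\langle X,Y\rangle-\langle p,X\rangle\langle Y,Z\rangle\right).
\end{equation}
Since $\Delta v$ is constant, the usual commutation formulae give
\[
\Div A=\Delta p=mKp,\qquad \Delta A=2K(nA-mg).
\]
Also $\nabla a=A\nu$ and $a\Delta a=|A|^2-|A\nu|^2+mKa^2$. By \eqref{eq:A} the last identity
becomes
\begin{equation}\label{eq:lapa}
\Delta a=m\Lambda a+2\omega\tau+Q/a .
\end{equation}

As a function of $v$, the first two derivatives of $\omega$ are $-\Lambda/a_0$ and
$\Lambda(2\beta_0+\gamma_0)/a_0^3$. Those of $\varepsilon$ are $2\varepsilon^2$ and
$8\varepsilon^3$. Therefore
\begin{equation}\label{eq:derivs}
\begin{aligned}
\nabla\beta&=\omega A\nu-\Lambda\alpha p,\qquad\nabla k=2\varepsilon^2p-\mu A\nu,\\
\Delta\beta&=\omega\Delta a-\Lambda\alpha\left(m+2A(\nu,\nu)\right)
+\Lambda\alpha^3(2\beta_0+\gamma_0),\\
a^2\Delta k&=2m\eta^2+8a\eta^3-\mu a^2\Delta a .
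\end{aligned}
\end{equation}

\begin{lemma}\label{lem:derivs}
Let $w$ be a unit vector with $Sw=0$ at a point where $a\neq0$, and let $c=\langle w,\nu\rangle$.
Put
\begin{align*}
P&=\Lambda\left((2+\alpha)b^2\gamma_0+2(m+\alpha)b^2\beta_0+2\alpha\tau\right)+\omega Q/a,\\
\Xi&=K+\mu(2-2a+a\beta).
\end{align*}
Then
\begin{multline}\label{eq:lapS}
(\Delta S)(w,w)=2\omega^2y+4\Lambda\beta b-P
+c^2\Big(2aj(h^2-\Lambda)+2m\eta^2\\
+8a\eta^2(\eta+h)-\mu a^2(\Delta a+4ah^2-4jy)\Big),
\end{multline}
and
\begin{gather}
(\Div S)(w)=c\left(m\eta+ma\Xi+\Lambda\alpha a+2a\eta^2-ah^2+\mu a^2\tau\right),
\label{eq:divS}\\
(\nabla_wS)(w,\nu)-(\nabla_\nu S)(w,w)=\Lambda ab(1-c^2)+(\omega+\mu a^2c^2)y .
\label{eq:curlS}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:A} we have $Aw=\beta w-ajc\,\nu$ and $A\nu=ah\,\nu+S\nu$. Hence
\begin{align*}
A(w,w)&=\beta-ajc^2,& A(w,\nu)&=ahc,\\
|Aw|^2&=a^2\left(\omega^2+c^2(h^2-\omega^2)\right),&
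\langle A\nu,Aw\rangle&=ac\,(ah^2-jy).
\end{align*}
Each identity is proved by treating the three terms of \eqref{eq:S} separately.

For the Laplacian, $(\Delta A)(w,w)=2K(n\beta-m)-2nKajc^2$. By \eqref{eq:derivs},
\begin{align*}
\Delta(k\,p\otimes p)(w,w)
&=a^2c^2\Delta k+4ac\langle\nabla k,Aw\rangle+2k\left(mKa^2c^2+|Aw|^2\right)\\
&=2aj\omega^2+c^2\Big(2aj(h^2-\omega^2+mK)+2m\eta^2\\
&\qquad+8a\eta^2(\eta+h)-\mu a^2(\Delta a+4ah^2-4jy)\Big).
\end{align*}
Together these give the coefficient of $c^2$ in \eqref{eq:lapS}. The other terms are
$2K(n\beta-m)+2aj\omega^2-\Delta\beta$. By \eqref{eq:trace}, \eqref{eq:lapa} and
\eqref{eq:derivs} their sum is
\[
2\omega^2y-\frac{\omega Q}a
+\Lambda\Big(-2(m-n\beta)-m\beta+\alpha\big(m+2A(\nu,\nu)\big)-\alpha^3(2\beta_0+\gamma_0)\Big).
\]
Substitute $m=\gamma_0+m\beta_0$, $\beta=\alpha\beta_0$ and
$A(\nu,\nu)=\gamma_0+mb\beta_0-\tau$. The large bracket becomes
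\[
-(2-3\alpha+\alpha^3)\gamma_0+(2\alpha-2\alpha^3-2mb^2)\beta_0-2\alpha\tau .
\]
Since $2-3\alpha+\alpha^3=(2+\alpha)b^2$ and $2\alpha-2\alpha^3=4\alpha b-2\alpha b^2$, this proves
\eqref{eq:lapS}.

The contributions of the three terms to $(\Div S)(w)$ are
\[
mKac,\qquad ac(\Lambda\alpha-\omega h),\qquad
ac\left(2\eta^2-\mu aA(\nu,\nu)\right)+jc(m+ah).
\]
Adding these and using \eqref{eq:trace} gives \eqref{eq:divS}.

Finally, consider the left-hand side of \eqref{eq:curlS}. By \eqref{eq:codazzi} the tensor $A$
contributes $Ka(1-c^2)$. The tensor $-\beta g$ contributes
\[
\nabla_\nu\beta-c\nabla_w\beta=a(\omega h-\Lambda\alpha)(1-c^2)+\omega y .
\]
The tensor $k\,p\otimes p$ contributes
\[
a^2c\,(\nabla_wk-c\nabla_\nu k)+j\left(A(w,w)-cA(w,\nu)\right)=\mu a^2c^2y+aj\omega(1-c^2).
\]
The sum is as stated, because $K+\omega h+\omega j=\Lambda$.
\end{proof}

\section{Proof of the estimate}

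We now prove Theorem \ref{thm:main}. Under its hypotheses $0<\alpha<1$, and $\eta$, $q$ and
$\Lambda$ are positive. Since $Sw=0$, the choice \eqref{eq:Gamma} gives
\[
N(\Gamma)=(\Delta S)(w,w)-4\eta c\,(\Div S)(w)-4\omega(\nabla_wS)(w,\nu)
+2\eta^2c^2\sigma+2\omega^2y .
\]
Insert Lemma \ref{lem:derivs}, using $(\nabla_\nu S)(w,w)=0$ and $\sigma=m(1-\beta)-ah$. The
multiples of $\omega^2y$, of $m\eta^2$ and of $a\eta^3$ all cancel. What is left is
\[
N(\Gamma)=-P+c^2N_1,
\]
where
\begin{equation}\label{eq:N1}
\begin{aligned}
N_1&=4\Lambda\beta b+6a\eta hq-2m\beta\eta^2-4ma\eta\,\Xi-(2+4\alpha)\Lambda a\eta\\
&\quad+\mu a^2\left((4-6a)h^2-(4-2a)\Lambda-4hy-\Delta a-4\eta\tau\right).
\end{aligned}
\end{equation}

The component of $\nu$ orthogonal to $w$ has squared length $1-c^2$. Since $S\geq0$ and $Sw=0$, it follows that
$y\leq(1-c^2)\sigma$ and $|S\nu|^2\leq(1-c^2)|S|^2$. Also $S$ has rank at most $m$. Thus
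\[
\tau\geq c^2\sigma\geq0,\qquad Q\geq c^2|S|^2,\qquad |S|^2\geq y^2,\qquad |S|^2\geq\sigma^2/m .
\]
In particular $\Delta a\geq0$ by \eqref{eq:lapa}. Since $\Lambda b^2\gamma_0>0$, we have $P>c^2P_1$ with
\[
P_1=2\Lambda(1+\alpha)b^2\beta_0+2\Lambda\alpha\sigma+\omega|S|^2/a .
\]
So it is enough to show that $N_1\leq P_1$. From \eqref{eq:trace}, \eqref{eq:ball} and $n\geq2$ we get
\begin{equation}\label{eq:sigma}
2\alpha\sigma\geq4\beta b+2\alpha a\eta+2\mu\alpha\left(2a^2-a^3-a_0^2\right).
\end{equation}

Suppose first that $K\geq0$. Then $\mu=0$, $q=\omega$, $h=\omega-\eta$ and $\Xi=K$, so
\begin{align*}
N_1&=4\Lambda\beta b-(2m+6)\beta\eta^2+4\Lambda a\eta b-(4m+6)Ka\eta\\
&\leq4\Lambda\beta b-8\beta\eta^2+4\beta\omega b\eta
\leq4\Lambda\beta b+\tfrac12\beta\omega^2b^2 .
\end{align*}
This is at most $P_1$ by \eqref{eq:sigma}, because $\omega^2\leq\Lambda$ and $\beta\leq\beta_0$.

For the rest of the proof let $K=-1$. Then $\omega>1$, $a<a_0<\beta_0<1$ and $\Xi\geq(1-a)^2$. We use
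the elementary inequality
\begin{equation}\label{eq:elem}
2(1+\alpha)b^2-2\alpha(1-2\alpha^2)_+\geq\tfrac12\alpha(2-3\alpha)_+^2,
\end{equation}
where $x_+=\max(x,0)$. This is clear if $2\alpha^2\geq1$. Otherwise the difference of the two sides is at least
\[
2-6\alpha+4\alpha^2+\tfrac32\alpha^3=\tfrac12(2-3\alpha)^2+\tfrac12\alpha^2(3\alpha-1).
\]
The first expression is visibly non-negative for $\alpha\leq\frac13$, and the second for
$\alpha\geq\frac13$.

Now combine \eqref{eq:N1}, \eqref{eq:sigma} and \eqref{eq:elem} with the bounds
\[
a_0^2-2a^2\leq(1-2\alpha^2)_+\,\beta_0,\qquad 2\alpha a^3-(4-2a)a^2\leq-4a^2(1-a).
\]
Using $m\geq1$, and discarding the terms in $\Delta a$ and $\tau$, we find
\begin{equation}\label{eq:reduced}
\begin{aligned}
N_1-P_1&\leq-\tfrac12\Lambda\beta(2-3\alpha)_+^2-(2+6\alpha)\Lambda a\eta-4\Lambda a^2(1-a)\\
&\quad+6a\eta hq-2\beta\eta^2-4a\eta(1-a)^2\\
&\quad+a^2(4-6a)h^2-4a^2hy-|S|^2/a .
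\end{aligned}
\end{equation}
There are two cases, according to the sign of $h$.

If $h\leq0$, then $|h|=\eta-q\leq\eta$, and $-4a^2hy-y^2/a\leq4a^5h^2$. Since $\beta\geq a$,
\[
N_1-P_1\leq-2a\eta^2+a\left(4a-6a^2+4a^4\right)h^2 .
\]
The polynomial in brackets has derivative $4(1+a)(1-2a)^2\geq0$, and it equals $2$ at $a=1$.
Therefore $N_1-P_1\leq2a(h^2-\eta^2)\leq0$.

If $h>0$, then $h<q$. Put
\[
\delta=q^2-\Lambda=1-2\omega a(2-a)+a^2(2-a)^2\leq(1-a)^4 .
\]
Then $hq=\Lambda+\delta-q\eta$ and $(4-6a)h^2\leq4(1-a)(\Lambda+\delta)$. So
\eqref{eq:reduced} gives $N_1-P_1\leq I_1+I_2$, where
\begin{align*}
I_1&=-\tfrac12\Lambda\beta(2-3\alpha)_+^2+2(2-3\alpha)\Lambda a\eta-2\beta\eta^2,\\
I_2&=6a\eta\delta-4a\eta(1-a)^2-6aq\eta^2+4a^2(1-a)\delta-\frac{\sigma^2}{ma}.
\end{align*}
Since $\Lambda a\leq\sqrt\Lambda\,\beta$, we have
\[
I_1\leq-\tfrac12\beta\left(\sqrt\Lambda\,(2-3\alpha)_+-2\eta\right)^2\leq0 .
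\]
If $\delta\leq0$, every term of $I_2$ is non-positive. If $\delta>0$, then \eqref{eq:trace} gives
\[
\sigma\geq m(1-\beta-aq)=m\,\frac{1-a+\delta}{2-a}\geq\frac m2(1-a).
\]
The first three terms of $I_2$ add up to at most
\[
2a(1-a)^4\eta-6a(1-a)^2\eta^2\leq\tfrac16a(1-a)^6 .
\]
Since $a(1-a)\leq\frac14$, it follows that
\[
\frac{aI_2}{(1-a)^2}\leq\frac16a^2(1-a)^4+4a^3(1-a)^3-\frac14
\leq\frac1{96}+\frac1{16}-\frac14<0 .
\]
Thus $N_1\leq P_1$ in all cases, and Theorem \ref{thm:main} is proved.

\section{Application to the torsion problem}

In this section Theorems \ref{thm:comparison} and \ref{thm:horo} are deduced by deforming the
domain to a ball, in the manner of Caffarelli and Friedman \cite{CF}. As before $v=-mu$, where $u$ solves
\eqref{eq:torsion}.

\begin{lemma}\label{lem:strict}
Let $\Omega$ be a bounded convex domain, and suppose that $\min v>V(0)$ and $S\geq0$ in $\Omega$.
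Then $S>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a unit null vector of $S$ at $x\in\Omega$.

If $a(x)=0$, then $A(w,w)=0$ at $x$. Near $x$ we have $A\geq\frac12\omega a\,g$ by \eqref{eq:S}.
Extend $w$ to a smooth unit vector field. The smooth function $A(w,w)$ is non-negative and
vanishes at $x$, so it is $O(d(x,\cdot)^2)$. Hence so is $|\nabla v|$. This forces $A(x)=0$,
which contradicts $\Delta v=m$.

If $a(x)\neq0$, let $D=\{v<v(x)\}$ and $r=V^{-1}(v(x))$. By \eqref{eq:sqrt} the function $\sqrt u$ is concave, so its
only critical points are its maxima. Therefore $D$ is convex with smooth boundary, and the
principal curvatures of $\partial D$ are at least $\omega(r)$. By Theorem \ref{thm:rolling}, $D$ lies
in a ball $B_r(o)$ whose boundary passes through $x$. The function $v-V(d(o,\cdot))$ is harmonic in
$D$, non-negative on $\partial D$, and zero at $x$. If it vanished identically we would have $D=B_r(o)$ and
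$\min v=V(0)$. So the Hopf lemma gives $a<a_0$ at $x$. Theorems \ref{thm:MP} and
\ref{thm:main} now contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Assume first that the principal curvatures of $\partial\Omega$ are strictly greater than
$\omega(R)$. We claim that $S>0$ in $\Omega$.

There is a smooth family of smooth convex domains $\Omega_s$, $0\leq s\leq1$, with
$\Omega_0=\Omega$ and $\Omega_1$ a ball, whose principal curvatures all exceed
$\mu=\lim_{r\to\bar R}\omega(r)$. To construct it, take the Minkowski combinations
$(1-s)\Omega+sB$ with a small Euclidean ball $B$ centred at the origin. This is done directly if
$K=0$, after central projection of a hemisphere if $K=1$, and in the Poincar\'e ball if $K=-1$.
In the first two cases positivity of the principal curvatures is preserved. In the last case,
Theorem \ref{thm:rolling} shows that $\Omega$ has at each boundary point an enclosing tangent Euclidean ball $B'$ which
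is compactly contained in the unit ball. The sets $(1-s)B'+sB$ are balls of the same kind for
$\Omega_s$. They are geodesic balls of $\Hyp^n$, so the principal curvatures of $\partial\Omega_s$
exceed $1$.

Choose $R_s\in(0,\bar R)$ continuously, with $R_0=R$, so that the principal curvatures of
$\partial\Omega_s$ exceed $\omega(R_s)$. Define $v_s$, $V_s$ and $S_s$ from $\Omega_s$ and $R_s$.
By Theorem \ref{thm:rolling}, $\Omega_s$ lies in a ball of radius less than $R_s$. Hence
$\min v_s>V_s(0)$, and $S_s$ is well defined.

By Schauder theory, $S_s-\varepsilon\,p\otimes p$ is continuous in $(x,s)$ up to the boundary.
On $\partial\Omega_s$ we have $p\neq0$ by the Hopf lemma, and this tensor is positive definite on
$p^\perp$, where its eigenvalues are $a(\kappa_i-\omega(R_s))$. Since $\varepsilon\to\infty$ at the
boundary, $S_s$ is positive definite in a boundary collar of width independent of $s$. So the set of $s$
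for which $S_s>0$ throughout $\Omega_s$ is open. By Lemma \ref{lem:strict} it is also closed.

This set contains $s=1$. At the centre of the ball $\Omega_1$ we have $S_1=\frac mng$. At distance $d>0$
from the centre we have $a=a_0(d)$ and $v_1>V_1(d)$, so that $r>d$. The tangential eigenvalue of $S_1$
is $a(\omega(d)-\omega(r))>0$. The radial eigenvalue exceeds
$m-n\beta_0(d)+\mu a_0(d)^2$, which is non-negative by Lemma \ref{lem:ball}. This proves the
claim.

In general, apply the claim with any $R'\in(R,\bar R)$ in place of $R$. By \eqref{eq:sqrt} the
Hessian of $\sqrt u$ is negative definite. If $\Omega$ is a ball of radius $R$, nothing more needs proof.
Otherwise $\Omega$ is a proper subset of such a ball, so $\min v>V(0)$ by the strong
maximum principle. Letting $R'$ decrease to $R$ gives $S\geq0$, and then $S>0$ by Lemma
\ref{lem:strict}. Restricting $S$ to the level sets gives \eqref{eq:comparison} with strict
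inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
We first approximate $\Omega$ from inside. Each supporting horoball has the form $\{f<0\}$ for a Busemann
function $f$, which satisfies $|\nabla f|=1$ and $\nabla^2e^f=e^fg$. Let $\phi$ be the supremum of these
functions $e^f$. Then $\log\phi$ is $1$-Lipschitz, and $\phi''\geq\phi$ in the sense of
distributions along every unit speed geodesic. Also $\phi<1$ in $\Omega$ and $\phi=1$ on
$\partial\Omega$, so $\Omega=\{\phi<1\}$ by convexity of $\phi$.

Mollify $\phi$ over the isometry group, and add a small positive multiple of
$\cosh d(o,\cdot)$ for a fixed point $o$. This gives smooth functions $\tilde\phi$, converging locally uniformly to
$\phi$, with
\[
\nabla^2\tilde\phi\geq\tilde\phi\,g,\qquad|\nabla\tilde\phi|<\tilde\phi .
\]
Their sublevel sets at levels slightly below $1$ provide smooth convex domains
$\Omega_i\Subset\Omega$ which exhaust $\Omega$ and have principal curvatures greater than $1$. By the
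maximum principle their torsion functions $u_i$ converge to $u$. The convergence is locally
smooth, since $u-u_i$ is harmonic.

The preceding proof applies to each $\Omega_i$ with some finite $R$. Using $\omega>1$ in
\eqref{eq:S} and passing to the limit, we obtain
\begin{equation}\label{eq:limit}
A+\varepsilon\,p\otimes p\geq a\,g-(2-a)\,p\otimes p\qquad\text{in }\Omega .
\end{equation}
This is \eqref{eq:horo}, and it shows that $\sqrt u$ is concave. Near a critical point it gives
$A\geq\frac12a\,g$, so $A>0$ at that point by the first part of the proof of Lemma
\ref{lem:strict}. Hence the critical point is non-degenerate and unique.

Let $x$ be any other point of $\Omega$. For large $i$, Theorems \ref{thm:comparison} and
\ref{thm:rolling} place $\{u_i>u_i(x)\}$ inside the horoball tangent to it at $x$. In the limit,
$D=\{u>u(x)\}$ lies in a horoball $\{f<0\}$ with $f(x)=0$. Thus the superlevel sets of $u$ are
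horoconvex.

Finally, $v-v(x)-f$ is harmonic in $D$, non-negative on $\partial D$, and zero at $x$. It is not
constant, because $v$ has a critical point in $D$. The Hopf lemma gives $a(x)<1$. So the right-hand side of
\eqref{eq:limit} is positive definite at $x$, and the proof is complete.
\end{proof}

The last result shows that the curvature hypothesis in Theorem \ref{thm:horo} is optimal.

\begin{theorem}\label{thm:example}
For each $n\geq2$ and $\kappa<1$ there is a smooth bounded convex domain in $\Hyp^n$, with
principal curvatures greater than $\kappa$, whose torsion function has a disconnected superlevel
set.
\end{theorem}

\begin{proof}
Choose $\rho>0$ with $\tanh\rho>\kappa$, and then $L$ with $\int_0^La_0>\rho+2$. Let $C$ be the
convex hull of two closed balls of radius $L$ with distant centres $o_1$ and $o_2$. Let $C'\supset C$
be a smooth convex body within distance $1$ of $C$, and let $\Omega$ be the open $\rho$-neighbourhood of
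$C'$. The principal curvatures of $\partial\Omega$ are at least $\tanh\rho$.

Let $\ell$ be the distance to the geodesic through $o_1$ and $o_2$. Each $x\in C$ lies on a
segment joining points $x_1$ and $x_2$ of the two balls. In the hyperboloid model
$x=\lambda_1x_1+\lambda_2x_2$ with $0\leq\lambda_i\leq e^{-d(x,x_i)}$, and $\sinh\ell$ is the
restriction of a seminorm. Hence $\ell(x)\leq(\lambda_1+\lambda_2)\sinh L$. It follows that on $\bar\Omega$
\[
\ell\leq\rho+1+\Psi,\qquad
\Psi=e^{L+\rho+1}\sinh L\left(e^{-d(o_1,\cdot)}+e^{-d(o_2,\cdot)}\right).
\]
The function $\Psi$ is superharmonic, and $\Delta\log\cosh\ell=m$. The maximum principle
therefore gives
\[
mu\leq\rho+1+\Psi-\log\cosh\ell .
\]
If $o_1$ and $o_2$ are far enough apart, then $mu<\rho+2$ on the hyperplane bisecting them. On the other
hand $mu(o_i)\geq\int_0^La_0>\rho+2$ for $i=1,2$. So $\{mu>\rho+2\}$ is disconnected.
\end{proof}

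\end{document}
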